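\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}{Proposition}
\newtheorem{cons}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\PP{\mathbb P}
\def\Gm{\mathbb G_m}
\def\OO{\mathcal O}
\def\m{\mathfrak m}
\def\GL{\mathrm{GL}}
\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
\def\Spec{\mathrm{Spec}\,}
\def\ev{\mathrm{ev}}

\begin{document}

\title{Gelfand--Fuks cohomology over the integers and the Lazard ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\vspace*{-2cm}

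\begin{abstract}
We study local formulas for characteristic classes of smooth $n$-dimensional varieties, that is, the cohomology of the group scheme of formal coordinate changes with coefficients in differential forms. We prove that over $\Z$ the local formulas of top degree form, modulo torsion, the dual of the degree $n$ part of the Lazard ring. Thus a rational Chern number has a local formula with integer coefficients if and only if its values are integers. We compute all the cohomology groups when $n!$ is invertible, and over an arbitrary ring for formulas that involve only ordinary derivatives.
\end{abstract}

\section{Introduction}\label{intro}

In 1970, I.\,M. Gelfand and D.\,B. Fuks computed the cohomology of the Lie algebra of formal vector fields with coefficients in constants and in differential forms (\cite{GF1}, \cite{GF2}, see also \cite[Chapter 2]{Fuks}). Their computation contains a uniqueness theorem for Chern classes. To state it, let $G$ be the group scheme over $\Z$ of formal substitutions
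\begin{equation}\label{subst}
x_i\longmapsto g_i(x)=\sum_{|\alpha|\geq 1} g_{i,\alpha}x^{\alpha},\qquad 1\leq i\leq n,
\end{equation}
with invertible linear part. It acts through the linear part on $V=\Z^n$ and on $\Omega^j=\Lambda^jV^*$.

Let $X$ be a smooth scheme of relative dimension $n$ over a ring $R$. Substituting the Taylor expansions of the coordinate changes of $X$ into a cocycle of $G_R$, one gets a \v{C}ech cocycle on $X$. This defines a map
\begin{equation}\label{charmap}
H^i(G_R,\Omega^j)\longrightarrow H^i(X,\Omega^j_{X/R}).
\end{equation}
We call the elements of the left-hand side \textit{local formulas} over $R$. If $X$ is proper and $i=j=n$, then a local formula $c$ has an integral $\int_Xc\in R$. In this language the theorem of Gelfand and Fuks says that
\begin{equation}\label{GFQ}
\bigoplus_{i,j}H^i(G_{\Q},\Omega^j)=\Q[c_1,\dots,c_n]/(\text{terms of degree}>n),
\end{equation}
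where $c_i\in H^i(G_{\Q},\Omega^i)$ has degree $i$ and gives the $i$-th Chern class. So over $\Q$ the numbers that have a local formula are exactly the Chern numbers. This is an algebraic counterpart of P.~Gilkey's characterization of characteristic forms among the local invariants of a metric (see \cite{Gilkey}).

The classical proof of \eqref{GFQ} rests on the complete reducibility of tensor representations, and it gives no information about denominators or about positive characteristic. In fact \eqref{GFQ} is false over $\Z$. On a curve, $c_1$ is given up to sign by the cocycle $(g''/g')\,dx$. Since $g''/2$ is a Taylor coefficient, the number $c_1/2=\chi(X,\OO_X)$ has a local formula over $\Z$. In higher dimensions, D.~Toledo and Y.\,L.~Tong computed $\chi(X,\OO_X)$ for complex manifolds by a universal \v{C}ech cocycle built from the diagonal (\cite{TT}, see also \cite{Sch}), although the Todd polynomial has denominators.

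Two questions arise. Which Chern numbers have a local formula over $\Z$? What replaces \eqref{GFQ} in characteristic $p$? We know of no earlier answer to either. We answer the first one completely and the second one for $p>n$.

Let $L=\bigoplus L_n$ be the Lazard ring. By D.~Quillen's theorem \cite{Quillen} we identify $L_n$ with the complex cobordism group $MU_{2n}$, so that a smooth complex projective variety $X$ of dimension $n$ has a class $[X]\in L_n$. Our main result is as follows.

\begin{theorem}\label{mainthm}
Let $n\geq1$. For every ring $R$ there is a split injective $R$-linear map
$$\tau\colon \Hom(L_n,R)\longrightarrow H^n(G_R,\Omega^n),$$
functorial in $R$, with the following properties.
\begin{enumerate}
\item For $\varphi\in\Hom(L_n,\Z)$ and every smooth complex projective variety $X$ of dimension $n$ we have $\int_X\tau(\varphi)=\varphi([X])$.
\item If $R$ has no $\Z$-torsion, then $\tau$ induces an isomorphism
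$$\Hom(L_n,R)\simeq H^n(G_R,\Omega^n)/(\Z\text{-torsion}).$$
\item If $n!$ is invertible in $R$, then $\tau$ is an isomorphism. In this case $H^i(G_R,\Omega^j)=0$ for $i\neq j$, and for $j<n$ the monomials of degree $j$ in the Chern classes form a basis of $H^j(G_R,\Omega^j)$.
\end{enumerate}
\end{theorem}

For example, for surfaces the local formulas over $\Z$ have, modulo torsion, the basis $c_2$, $(c_1^2+c_2)/12$. We do not determine the $p$-torsion of the cohomology for $p\leq n$. So in these characteristics the theorem describes only a direct summand (see Remark \ref{open}).

The proof starts with an analogue in which the answer is complete over every ring. The Taylor coefficients in \eqref{subst} are the divided derivatives $\partial^\alpha g_i(0)/\alpha!$. Formulas that are polynomial in the ordinary derivatives $\partial^\alpha g_i(0)$ are described by another integral model $G^\sharp$ of the group $G_{\Q}$. We show in Theorem \ref{sharp} that \eqref{GFQ} holds for $G^\sharp$ over any ring. The same argument computes the cohomology with coefficients in polynomial functions of a vector field. In characteristic zero the corresponding Lie algebra cohomology was the subject of a conjecture of Gelfand, B.\,L.~Feigin and Fuks \cite{GFF}, proved by A.~Khoroshkin \cite{Kh}.

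Our method is to apply localization at the zeros of a vector field to the universal vector field on the formal disc. Such localization is due to R.~Bott \cite{Bott}, and its form with Grothendieck residues to J.~Carrell and D.~Lieberman \cite{CL}. To construct $\tau$, we replace vector fields by operators whose Leibniz rule is given by a formal group law. The idea of varying the formal group in Hochschild-type constructions appears in the work of T.~Moulinos, M.~Robalo and B.~To\"en \cite{MRT}. Our identification of the resulting class follows the principle that the Todd class is the Jacobian of an exponential map (see the works of N.~Markarian \cite{Mar} and of G.~Kondyrev and A.~Prikhodko \cite{KP}).

Here is the plan. In \S\ref{defs} we fix the notation and list the known facts that we use. In \S\ref{secsharp} we compute the cohomology of $G^\sharp$. In \S\ref{secF} we attach a local formula to the universal formal group law. In \S\ref{proofs} we prove Theorem \ref{mainthm} and derive two corollaries.

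\section{Main definitions}\label{defs}

\subsection{Groups of substitutions}

All rings are commutative and unital. For a ring $B$, let $\m$ be the ideal $(x_1,\dots,x_n)$ of $B[[x]]=B[[x_1,\dots,x_n]]$. The group $G(B)$ consists of the substitutions \eqref{subst} with coefficients in $B$, and it acts on $B[[x]]$ by $f\mapsto f\circ g^{-1}$.

A \textit{divided power series} over $B$ is a formal sum $\sum b_\alpha x^{[\alpha]}$, where the symbols $x^{[\alpha]}$ are multiplied and differentiated as $x^\alpha/\alpha!$. In particular, $\partial_ix^{[\alpha+e_i]}=x^{[\alpha]}$. The formula for the higher derivatives of a composite function has integer coefficients. Hence the substitutions
$$g_i(x)=\sum_{|\alpha|\geq1}g^\sharp_{i,\alpha}x^{[\alpha]}$$
with invertible linear part also form a group $G^\sharp(B)$.

Both $G$ and $G^\sharp$ are flat affine group schemes over $\Z$. The formula $g^\sharp_{i,\alpha}=\alpha!\,g_{i,\alpha}$ defines a homomorphism $G\to G^\sharp$, which is an isomorphism over $\Q$. We have
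$$G=\GL_n\ltimes U,\qquad G^\sharp=\GL_n\ltimes U^\sharp,$$
where $U$ and $U^\sharp$ consist of the substitutions whose linear part is the identity. We write $G^\sharp_n$ when the number of variables matters.

A group acts on functions by $(gf)(y)=f(g^{-1}y)$. Thus, with respect to the centre $\Gm\subset\GL_n$, the module $\Omega^j$ has weight $-j$. The functions $g_{i,\alpha}$ on $U$ and $g^\sharp_{i,\alpha}$ on $U^\sharp$ have weight $|\alpha|-1>0$ under conjugation. We put $dx=dx_1\wedge\dots\wedge dx_n\in\Omega^n$.

\subsection{Cohomology of group schemes}\label{cohom}

Let $H$ be a flat affine group scheme over a ring and $M$ an $H$-module. The groups $H^i(H,M)$ are computed by the Hochschild complex $M\otimes\OO(H)^{\otimes\bullet}$, see \cite[I.4]{Jantzen}. If the base ring is $\Z$ and $M$ is flat, this is a complex of flat $\Z$-modules, and the universal coefficient theorem applies to any change of the base ring. We write $C^\bullet(H,M)$ for the normalized complex, in which $\OO(H)$ is replaced by its augmentation ideal.

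\begin{lemma}\label{weights}
Let $H=H_0\ltimes H_1$ be a semidirect product of flat affine group schemes, and let $\Gm$ be a central subgroup of $H_0$. Denote by the subscript $0$ the part of a module of weight zero for this subgroup. Then $H^*(H,M)$ is naturally the hypercohomology of $H_0$ with coefficients in $C^\bullet(H_1,M)_0$.

If the weights of the augmentation ideal of $\OO(H_1)$ are positive and the weights of $M$ are non-negative, then restriction gives $H^*(H,M)\simeq H^*(H_0,M_0)$.
\end{lemma}

\begin{proof}
The nerve of $H$ is the diagonal of the bisimplicial scheme $H_0^a\times H_1^b$. By the Eilenberg--Zilber theorem, $H^*(H,M)$ is the hypercohomology of $H_0$ with coefficients in $C^\bullet(H_1,M)$. The category of $H_0$-modules decomposes according to the weights of the central subgroup, so modules of non-zero weight have no cohomology. Under the last hypothesis $C^\bullet(H_1,M)_0$ is $M_0$ placed in degree zero.
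\end{proof}

Suppose that $H$ acts on $Y=\Spec B$, where $B$ is a polynomial algebra, possibly in infinitely many variables. Let $v_1,\dots,v_n$ be some of these variables, and suppose that the subscheme $Z$ defined by the ideal $I=(v_1,\dots,v_n)$ is invariant. The local cohomology of $B$ along $Z$ is concentrated in degree $n$. There it is the $H$-module
$$N=B[v_1^{-1},\dots,v_n^{-1}]\Big/\sum_{i}B[v_1^{-1},\dots,\widehat{v_i^{-1}},\dots,v_n^{-1}].$$
The element $1/(v_1\cdots v_n)$ of $N$ is killed by $I$. If $v'=Cv$ is another regular sequence generating $I$, then the transformation law for generalized fractions reads
\begin{equation}\label{translaw}
\frac{1}{v_1\cdots v_n}=\frac{\det C}{v'_1\cdots v'_n}.
\end{equation}

Put $Y^\circ=Y\setminus Z$. Denote by $H^i_H(Y^\circ,M)$ the equivariant cohomology of the sheaf $\OO_{Y^\circ}\otimes M$, that is, its cohomology on the simplicial scheme $H^\bullet\times Y^\circ$. The sequence of cohomology with supports in $H^\bullet\times Z$ takes the form
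\begin{equation}\label{les}
\dots\to H^{i-n}(H,N\otimes M)\xrightarrow{\ \beta\ }H^i(H,B\otimes M)\to H^i_H(Y^\circ,M)\to\dots
\end{equation}
Suppose that the orbit map $H\to Y^\circ$ of some point has sections Zariski locally, and that the stabilizer $K$ of this point is flat. Then the quotient stack $[Y^\circ/H]$ is the classifying stack of $K$, and therefore
\begin{equation}\label{shapiro}
H^i_H(Y^\circ,M)=H^i(K,M).
\end{equation}

\subsection{Representations of the general linear group}

Let $\nabla(\lambda)$ and $\Delta(\lambda)$ be the Schur and Weyl modules of $\GL_n$ with highest weight $\lambda$. Over $\Z$ or over a field, one has (\cite[II.4.13, II.B.4]{Jantzen})
\begin{equation}\label{ext}
\Ext^i_{\GL_n}(\Delta(\lambda),\nabla(\mu))=0\quad\text{unless $i=0$ and $\lambda=\mu$},
\end{equation}
and in the remaining case this module is free of rank one.

For a matrix $A$, define $\sigma_i(A)$ by $\det(1+tA)=\sum\sigma_i(A)t^i$. Let $R[\sigma]_d$ be the part of degree $d$ of $R[\sigma]=R[\sigma_1,\dots,\sigma_n]$, where $\deg\sigma_i=i$.

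\begin{propos}\label{gl}
For every ring $R$, the $\GL_{n,R}$-module $\OO(\mathfrak{gl}_{n,R})$ has no higher cohomology, and its invariants are $R[\sigma]$.
\end{propos}

This is well known. Over $\Z$, the Cauchy filtration \cite{ABW} of a symmetric power of $V\otimes V^*$ has quotients of the form $\Delta(\lambda)^*\otimes\nabla(\lambda)$, so the vanishing follows from \eqref{ext}. The invariants are found by restriction to diagonal matrices. The case of any $R$ follows by the universal coefficient theorem.

\subsection{Local formulas and Chern classes}\label{local}

Let $X$ be smooth of relative dimension $n$ over $R$. Cover it by open sets $X_a$ with \'etale coordinates $z^a$. The Taylor expansion of $z^a$ in terms of $z^b$, with the constant term omitted, is a morphism $g_{ab}\colon X_a\cap X_b\to G$. These morphisms define a $G$-torsor on $X$, and the vector bundle associated with $V$ is the tangent bundle. The map \eqref{charmap} is the pull-back along the classifying map of this torsor. It sends a cocycle $c$ to the \v{C}ech cocycle $c(g_{a_0a_1},\dots,g_{a_{i-1}a_i})$, and it commutes with products and base change.

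For proper $X$, let $\int_X\colon H^n(X,\Omega^n_{X/R})\to R$ be the trace map. It commutes with base change \cite{Conrad}. We fix its sign so that, over a field, the class $dz/(z_1\cdots z_n)$ supported at a rational point with local coordinates $z$ has integral $1$.

Let $Dg$ be the Jacobian matrix of $g$. The value of $d(Dg)\,(Dg)^{-1}$ at the origin, written in the coordinates $g(x)$, is a $1$-cocycle of $G$ with values in $V^*\otimes\mathrm{End}\,V$. On $X$ it gives, up to sign, the Atiyah class of the tangent bundle. The traces of its powers and Newton's formulas give classes
$$c_i\in H^i(G_{\Q},\Omega^i),$$
which are sent by \eqref{charmap} to the Chern classes \cite{Atiyah}. They are compatible with restriction to a smaller number of variables.

For $P\in\Q[\sigma]_n$ and a smooth complex projective variety $X$ of dimension $n$, let $P[X]$ be the Chern number obtained by substituting $c_i(T_X)$ for $\sigma_i$. Then
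\begin{equation}\label{chernint}
\int_XP(c_1,\dots,c_n)=\varepsilon_nP[X],
\end{equation}
where the sign $\varepsilon_n$ depends only on $n$ and on the conventions.

\subsection{The Lazard ring}\label{lazard}

The ring $L$ carries the universal formal group law
$$F(s,t)=s+t+\sum_{i,j\geq1}a_{ij}s^it^j,\qquad a_{ij}\in L_{i+j-1}.$$
Let $e(t)=t+\dots$ be its exponential, so that $F(e(s),e(t))=e(s+t)$. The coefficient of $t^{k+1}$ in $e(t)$ lies in $L_k\otimes\Q$. Write
\begin{equation}\label{hirz}
\prod_{i=1}^n\frac{t_i}{e(t_i)}=\sum_{k\geq0}K_k,\qquad K_k\in L_k\otimes\Q[\sigma]_k,
\end{equation}
where the $\sigma_i$ are viewed as the elementary symmetric functions of $t_1,\dots,t_n$.

We use the following theorems of Milnor, Novikov, Mishchenko and Quillen; see \cite{Quillen}, \cite{StongBook} and \cite[Appendices D, E]{BP}.

\begin{propos}\label{MU}
The following statements hold.
\begin{enumerate}
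\item The group $L_n$ is free of finite rank, and Chern numbers give an isomorphism $\Q[\sigma]_n\simeq\Hom(L_n,\Q)$.
\item The group $L_n$ is generated by products of projective spaces and Milnor hypersurfaces. These are smooth and projective over $\Z$.
\item For a smooth complex projective variety $X$ of dimension $n$ we have $K_n[X]=[X]$.
\item If $p=n+1$ is prime, then the Chern number $s_n=\sum t_i^n=\sigma_1^n+\dots$ is divisible by $p$ on $L_n$.
\end{enumerate}
\end{propos}

\section{Cohomology of the group of divided power substitutions}\label{secsharp}

In this section all schemes are taken over a ring $R$, which we often omit from the notation. Let $W$ be the affine scheme of vector fields
$$\xi=\sum_i\xi_i\partial_i,\qquad \xi_i=\sum_{\alpha}\xi_{i,\alpha}x^{[\alpha]}.$$
The group $G^\sharp$ acts on it by $g_*\xi=(Dg\cdot\xi)\circ g^{-1}$. Let $S^m\subset\OO(W)=R[\xi_{i,\alpha}]$ be the submodule of homogeneous polynomials of degree $m$.

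\begin{theorem}\label{sharp}
The classes $c_i$ come from unique classes in $H^i(G^\sharp_{\Z},\Omega^i)$, and for every ring $R$ we have
$$\bigoplus_{i,j}H^i(G^\sharp_R,\Omega^j)=R[c_1,\dots,c_n]/(\text{terms of degree}>n).$$
For $m>0$, the module $H^i(G^\sharp_R,S^m\otimes\Omega^j)$ is isomorphic to $R[\sigma]_{n+m}$ if $i=j=n$, and it is zero otherwise.
\end{theorem}

Let $u_i=\xi_{i,0}$ be the components of $\xi(0)$, and let $A=(\partial_k\xi_i(0))_{i,k}$ be the linear part of $\xi$. The subscheme $Z\subset W$ given by $u_1=\dots=u_n=0$ is invariant. Let $N$ be the local cohomology module along $Z$, and put $W^\circ=W\setminus Z$.

We let $H=G^\sharp\times\Gm$ act on $W$ by $(g,s)\xi=s\,g_*\xi$, and we denote by $\chi$ the character $(g,s)\mapsto s$. Then
\begin{equation}\label{degm}
H^i(H,\OO(W)\otimes\Omega^j\otimes\chi^m)=H^i(G^\sharp,S^m\otimes\Omega^j).
\end{equation}
We compute the other two terms of the sequence \eqref{les}.

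\begin{lemma}\label{rectify}
The orbit map $H\to W^\circ$ of the vector field $\partial_1$ has sections Zariski locally. The stabilizer $K$ of $\partial_1$ consists of the pairs $(g,s)$ with
\begin{equation}\label{stab}
g(x_1,y)=(s^{-1}x_1+\phi(y),\,h(y)),\qquad y=(x_2,\dots,x_n),
\end{equation}
where $h\in G^\sharp_{n-1}$ and $\phi$ is a divided power series without constant term.
\end{lemma}

\begin{proof}
On the open set where some $u_i$ is invertible, a linear substitution makes $\xi(0)=e_1$. The equality $g_*\partial_1=\xi$ means that $\partial_1g=\xi\circ g$. We solve this equation with the initial condition $g(0,y)=(0,y)$.

The equation says that the coefficient of $x^{[\alpha+e_1]}$ in $g$ equals the coefficient of $x^{[\alpha]}$ in $\xi\circ g$. The latter is an integer polynomial in the coefficients of $\xi$ and in the coefficients of $g$ of degree at most $|\alpha|$. So $g$ is found by induction on the degree, without any division. Its linear part is the identity.

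A pair $(g,s)$ fixes $\partial_1$ if and only if $\partial_1g=s^{-1}e_1$. A divided power series killed by $\partial_1$ depends only on $y$. This gives \eqref{stab}.
\end{proof}

\begin{lemma}\label{openpart}
The module $H^i_H(W^\circ,\Omega^j\otimes\chi^m)$ is zero for $m>0$. For $m=0$, restriction identifies it with $H^i(G^\sharp_{n-1},\Omega^j)$, where now $\Omega^j$ denotes the forms in $n-1$ variables.
\end{lemma}

\begin{proof}
By \eqref{shapiro} and Lemma \ref{rectify}, this module is $H^i(K,\Omega^j\otimes\chi^m)$. We have $K=(G^\sharp_{n-1}\times\Gm)\ltimes\Phi$, where $\Phi$ is the additive group of the series $\phi$ and $\Gm$ has the coordinate $s$.

Conjugation by $s$ multiplies $\phi$ by $s^{-1}$, so the coordinate functions on $\Phi$ have weight $1$. The form $dx_1$ has weight $1$, the forms $dx_2,\dots,dx_n$ have weight $0$, and $\chi^m$ has weight $m$. It remains to apply Lemma \ref{weights}.
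\end{proof}

The module $N$ is graded by the degree in $\xi$. The element
$$\delta=\frac{dx}{u_1\cdots u_n}\in N\otimes\Omega^n$$
has degree $-n$.

\begin{lemma}\label{closedpart}
We have $H^i(G^\sharp,N\otimes\Omega^j)=0$ unless $i=0$ and $j=n$. The invariants in $N\otimes\Omega^n$ are the elements $P(A)\,\delta$ with $P\in R[\sigma]$.
\end{lemma}

\begin{proof}
Consider the weights of the centre of $\GL_n$. The function $\xi_{i,\alpha}$ has weight $|\alpha|-1$. A basis of $N$ consists of the products of $u_1^{-k_1}\cdots u_n^{-k_n}$, where all $k_i\geq1$, and monomials in the $\xi_{i,\alpha}$ with $\alpha\neq0$. Hence the weights of $N\otimes\Omega^j$ are at least $n-j$.

For $j<n$ there is no part of weight zero. For $j=n$ this part is $\OO(\mathfrak{gl}_n)\,\delta$, and $\delta$ is $\GL_n$-invariant by \eqref{translaw}. The statement now follows from Lemma \ref{weights} and Proposition \ref{gl}.
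\end{proof}

\begin{propos}\label{additive}
The following statements hold.
\begin{enumerate}
\item For $m\geq0$ we have $H^i(G^\sharp,S^m\otimes\Omega^n)=0$ if $i\neq n$, and the map
$$\kappa\colon R[\sigma]_{n+m}\longrightarrow H^n(G^\sharp,S^m\otimes\Omega^n),\qquad \kappa(P)=\beta(P(A)\,\delta),$$
is an isomorphism.
\item For $j<n$ and $m>0$ we have $H^*(G^\sharp,S^m\otimes\Omega^j)=0$.
\item For $j<n$ the restriction $H^*(G_n^\sharp,\Omega^j)\to H^*(G_{n-1}^\sharp,\Omega^j)$ is an isomorphism.
\end{enumerate}
\end{propos}

\begin{proof}
Apply \eqref{les} to $M=\Omega^j\otimes\chi^m$ and use \eqref{degm}. The first term is the part of degree $m$ of $H^{i-n}(G^\sharp,N\otimes\Omega^j)$.

If $j=n$, then the third term vanishes by Lemma \ref{openpart}, since there are no non-zero $n$-forms in $n-1$ variables. Lemma \ref{closedpart} then gives part 1. If $j<n$, then the first term vanishes by Lemma \ref{closedpart}, and Lemma \ref{openpart} gives parts 2 and 3.
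\end{proof}

\begin{lemma}\label{numbers}
There is an isomorphism
$$\ev\colon H^n(G_{\Q},\Omega^n)\longrightarrow\Hom(L_n,\Q)$$
such that $\int_Xc=\ev(c)([X])$ for every smooth complex projective variety $X$ of dimension $n$. For $P\in\Q[\sigma]_n$ we have $\int_X\kappa(P)=P[X]$.
\end{lemma}

\begin{proof}
By Proposition \ref{additive}, the spaces $H^n(G_{\Q},\Omega^n)$ and $\Q[\sigma]_n$ have the same dimension. By \eqref{chernint} and part 1 of Proposition \ref{MU}, the map $P\mapsto P(c_1,\dots,c_n)$ between them is injective. So it is bijective, and the first claim follows.

It is now enough to check the second claim for products of projective spaces, since they span $L_n\otimes\Q$. Such a variety $X$ has a vector field $\xi$ with isolated non-degenerate zeros. The Taylor expansions of $\xi$ in local coordinates define a lift $X\to[W/G]$ of the classifying map, and the preimage of $Z$ is the set of zeros of $\xi$.

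Cohomology with supports is functorial. Therefore the image of $\kappa(P)$ in $H^n(X,\Omega^n_X)$ is the sum, over the zeros $q$, of the local classes
$$P(A_q)\,\frac{dz}{\xi_1\cdots\xi_n}=\frac{P(A_q)}{\det A_q}\cdot\frac{dz}{z_1\cdots z_n},$$
where $A_q$ is the linear part of $\xi$ at $q$. Its integral is $\sum_qP(A_q)/\det A_q$. This equals $P[X]$ by Bott's formula \cite{Bott}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The case $m>0$ is contained in Proposition \ref{additive}. Let $m=0$ and first take $R=\Z$. For $j\leq n$, part 3 of that proposition shows that restriction identifies $H^*(G_n^\sharp,\Omega^j)$ with $H^*(G_j^\sharp,\Omega^j)$. For $j=0$ this is $\Z$.

For $j\geq1$, by part 1, the latter cohomology is the free group $\kappa(\Z[\sigma]_j)$ placed in degree $j$. In particular, it embeds in the cohomology over $\Q$. By Lemma \ref{numbers} in dimension $j$ and \eqref{chernint}, we have $\kappa(P)=\varepsilon_jP(c_1,\dots,c_j)$ there. Since the $c_i$ are compatible with restriction, their monomials of degree $j$ form a basis of $H^j(G^\sharp_{n,\Z},\Omega^j)$. The case of an arbitrary $R$ follows by the universal coefficient theorem.
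\end{proof}

\section{Derivations associated with a formal group law}\label{secF}

Put $\bar L=L/L_{>n}$. This is a graded ring, free of finite rank over $\Z$. Its ideal $J$ of elements of positive degree is nilpotent. Over $\bar L$ the law $F$ is a polynomial. Over $\bar L\otimes\Q$ the exponential $e(t)$ and its inverse $\ell(t)$ are polynomials as well.

\begin{definition}
Let $B$ be an $\bar L$-algebra. An \textit{$F$-derivation} of $B[[x]]$ is a $B$-linear operator $D$, continuous in the $\m$-adic topology, such that $D(1)=0$ and
\begin{equation}\label{leibniz}
D(fh)=f\,Dh+h\,Df+\sum_{i,j\geq1}a_{ij}\,(D^if)(D^jh).
\end{equation}
\end{definition}

\begin{lemma}\label{expder}
If $B$ is an $\bar L\otimes\Q$-algebra, then $\xi\mapsto e(\xi)$ is a bijection from the set of continuous $B$-linear derivations of $B[[x]]$ to the set of its $F$-derivations.
\end{lemma}

\begin{proof}
Let $\mu$ be the multiplication map. Condition \eqref{leibniz} says that $D\mu=\mu\,F(D\otimes1,1\otimes D)$. If $\xi$ is a derivation, then
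$$e(\xi)\,\mu=\mu\,e(\xi\otimes1+1\otimes\xi)=\mu\,F(e(\xi)\otimes1,1\otimes e(\xi)).$$
Conversely, the identity $\ell(F(s,t))=\ell(s)+\ell(t)$ shows in the same way that $\ell(D)$ is a derivation.
\end{proof}

The next statement shows that the scheme of $F$-derivations is an affine space already over $\bar L$.

\begin{propos}\label{free}
Let $B$ be an $\bar L$-algebra and $\eta_1,\dots,\eta_n\in B[[x]]$. Then there is a unique $F$-derivation $D$ of $B[[x]]$ with $Dx_i=\eta_i$.
\end{propos}

\begin{proof}
We begin with uniqueness. Put $E=B[[x]]$. Since $J$ is finitely generated, the ideals $J^dE=(J^dB)[[x]]$ are closed. Let $D$ and $D'$ agree on the $x_i$, and suppose that $(D-D')E\subset J^dE$. Then also $(D^k-D'^k)E\subset J^dE$ for all $k$. As $a_{ij}\in J$, formula \eqref{leibniz} shows that $D-D'$ is a derivation modulo $J^{d+1}E$. It is continuous and kills the $x_i$, so it vanishes modulo $J^{d+1}E$. By induction $D=D'$.

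For existence, consider first the universal case. Here $B=\bar L[\eta_{i,\alpha}]$ is a polynomial algebra and $\eta_i=\sum\eta_{i,\alpha}x^\alpha$. Put $E'=(B\otimes\Q)[[x]]$. The coefficients of $e(t)-t$ lie in $J\otimes\Q$. Hence the equations
$$\xi x_i=\eta_i-(e(\xi)-\xi)x_i$$
for a continuous derivation $\xi$ of $E'$ can be solved by successive approximation modulo the powers of $J$. By Lemma \ref{expder}, $D=e(\xi)$ is an $F$-derivation of $E'$ with $Dx_i=\eta_i$. We claim that it preserves $E$.

Grade $E'$ using the grading of $\bar L$, with $x_i$ and $\eta_{i,\alpha}$ in degree zero. Write $D=D_0+\dots+D_n$, where $D_d$ is $B$-linear and raises the degree by $d$. Suppose that $D_0,\dots,D_{d-1}$ preserve $E$. The elements $a_{ij}$ have positive degree, so the part of degree $d$ of \eqref{leibniz} gives
$$D_d(fh)-f\,D_dh-h\,D_df\in E\qquad\text{for } f,h\in E.$$
Moreover, $D_d(1)=0$, and $D_dx_i$ equals $\eta_i$ for $d=0$ and $0$ for $d>0$. By induction on $|\alpha|$ we get $D_dx^\alpha\in E$. By continuity $D_d$ preserves $E$, which proves the claim.

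For an arbitrary algebra, specialize the series $Dx^\alpha$ and extend by linearity and continuity. Identity \eqref{leibniz} holds for monomials, and hence for all series.
\end{proof}

Thus $F$-derivations are represented by the scheme $Y=\Spec B$, where from now on $B=\bar L[\eta_{i,\alpha}]$. The group $G_{\bar L}$ acts on $Y$ by conjugation, and the point $D=0$ is fixed. Let $D$ be the universal $F$-derivation, and put
$$v_i=\eta_{i,0}=(Dx_i)(0),\qquad I=(v_1,\dots,v_n)\subset B.$$

\begin{lemma}\label{conormal}
The ideal $I$ defines the invariant subscheme $Z_F\subset Y$ of the $F$-derivations that preserve $\m$. Let $N_F$ be the local cohomology module along $Z_F$. Then the element
$$\delta_F=\frac{dx}{v_1\cdots v_n}\in N_F\otimes\Omega^n$$
is $G_{\bar L}$-invariant.
\end{lemma}

\begin{proof}
The condition $D\m\subset\m$ is invariant, and it is defined by the ideal $I'$ generated by all the elements $(Df)(0)$. For $f,h\in\m$, formula \eqref{leibniz} gives
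\begin{equation}\label{square}
D(fh)(0)=\sum_{i,j\geq1} a_{ij}\,(D^if)(0)\,(D^jh)(0)\in J\,I'^2.
\end{equation}
Every series is the sum of a polynomial of degree at most one and an element of $\sum x_i\m$. So $I\subset I'\subset I+JI'$. Since $J$ is nilpotent, $I'=I$.

By \eqref{square}, the equivariant map $f\mapsto(Df)(0)$ induces an isomorphism
$$V^*\otimes B/I\simeq I/I^2,\qquad dx_i\longmapsto v_i.$$
Consequently a point $g$ of $G_{\bar L}$ takes the sequence $v$ to $Cv$, where $C$ is congruent modulo $I$ to the matrix by which $g$ acts on the sequence $dx_1,\dots,dx_n$. The invariance of $\delta_F$ follows from \eqref{translaw}.
\end{proof}

\begin{definition}
The class $\tau_F\in H^n(G_{\bar L},\Omega^n)$ is the image of
$$\beta(\delta_F)\in H^n(G_{\bar L},B\otimes\Omega^n)$$
under the evaluation $B\to\bar L$ at the fixed point $D=0$.
\end{definition}

\begin{propos}\label{genus}
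Over $\bar L\otimes\Q$ we have $\tau_F=\kappa(K_n)$.
\end{propos}

\begin{proof}
By Lemma \ref{expder}, the map $\xi\mapsto e(\xi)$ is an equivariant isomorphism $W\simeq Y$ over $\bar L\otimes\Q$. It takes $0$ to $0$. It takes $Z$ to $Z_F$, since $\xi$ and $e(\xi)$ are polynomials in each other.

If $\xi(0)=0$, then the linear part of the vector of series $\xi^{k-1}x$ is $A^{k-1}x$. Hence for the universal vector field and $k\geq1$ we have
$$(\xi^kx)(0)=\sum_ju_j\,\partial_j(\xi^{k-1}x)(0)\equiv A^{k-1}u\pmod{(u_1,\dots,u_n)^2}.$$
Put $q(t)=e(t)/t$. Then $v\equiv q(A)u$ modulo $(u_1,\dots,u_n)^2$. By \eqref{translaw} and \eqref{hirz},
$$\delta_F=\det q(A)^{-1}\,\delta=\sum_{k=0}^nK_k(A)\,\delta.$$
The map $\beta$ preserves the degree in $\xi$, and the $k$-th term has degree $k-n$. The ring $\OO(W)$ has no non-zero elements of negative degree. So $\beta(\delta_F)=\kappa(K_n)$. This class has degree zero, and evaluation at $\xi=0$ does not change it.
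\end{proof}

\section{Proof of the Main Result}\label{proofs}

\begin{propos}\label{lattice}
The map $\ev$ induces a surjection $H^n(G_{\Z},\Omega^n)\to\Hom(L_n,\Z)$, whose kernel is the torsion subgroup. The class $\tau_F$ defines a section $\tau$ of this surjection.
\end{propos}

\begin{proof}
We have $H^n(G_{\Z},\Omega^n)\otimes\Q=H^n(G_{\Q},\Omega^n)$, so the claim about the kernel follows from Lemma \ref{numbers}. Let $c\in H^n(G_{\Z},\Omega^n)$, and let $X$ be smooth and projective of relative dimension $n$ over $\Z$. Then
$$\ev(c)([X_{\C}])=\int_{X_{\C}}c=\int_Xc\in\Z.$$
By part 2 of Proposition \ref{MU}, it follows that $\ev(c)\in\Hom(L_n,\Z)$.

Since $\bar L$ is free over $\Z$, the class $\tau_F$ lies in $H^n(G_{\Z},\Omega^n)\otimes\bar L$. Given $\varphi\in\Hom(L_n,\Z)$, extend it by zero to the other components of $\bar L$, and put
$$\tau(\varphi)=(1\otimes\varphi)(\tau_F).$$
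For every smooth complex projective $X$ of dimension $n$, Proposition \ref{genus}, Lemma \ref{numbers} and part 3 of Proposition \ref{MU} give
$$\int_X\tau(\varphi)=\varphi(K_n[X])=\varphi([X]).$$
Thus $\ev(\tau(\varphi))=\varphi$.
\end{proof}

To control the torsion, we compare $G$ with $G^\sharp$.

\begin{lemma}\label{compare}
If $(j+1)!$ is invertible in $R$, then the map $H^*(G^\sharp_R,\Omega^j)\to H^*(G_R,\Omega^j)$ is an isomorphism.
\end{lemma}

\begin{proof}
The complexes $C^\bullet(U^\sharp,\Omega^j)_0$ and $C^\bullet(U,\Omega^j)_0$ involve only the coordinates of weight at most $j$, that is, those with $|\alpha|\leq j+1$. For these, $\alpha!$ is invertible. So the two complexes are isomorphic, and Lemma \ref{weights} applies.
\end{proof}

Among the primes greater than $n$, this leaves only $p=n+1$, with $j=n$.

\begin{lemma}\label{frob}
Let $p=n+1$ be prime. Over $\F_p$, put $Q=V^{(1)}\otimes V^*\otimes\Omega^n$, where $V^{(1)}$ is the Frobenius twist of $V$. Then $H^i(\GL_n,Q)$ is $\F_p$ for $i=n-1$ and zero otherwise.
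\end{lemma}

\begin{proof}
We use the de Rham and Koszul complexes as in \cite{FLS}. Let $E^i=\mathrm{Sym}^{p-i}V\otimes\Lambda^iV$, for $0\leq i\leq n$, be the part of degree $p$ of the de Rham complex of $\mathrm{Sym}\,V$. Let $\iota\colon E^i\to E^{i-1}$ be the Koszul differential and $T^i\subset E^i$ its kernel. The Koszul complex is exact, $T^n=0$, and $T^i$ is the hook Schur module $\nabla(p-i,1^i)$ for $0\leq i\leq n-1$ (see \cite{ABW}).

Since $d\iota+\iota d=p=0$, we get an exact sequence of complexes with the de Rham differential
$$0\to T^\bullet\to E^\bullet\xrightarrow{\ \iota\ }T^\bullet[-1]\to0.$$
By the Cartier isomorphism, $H^0(E^\bullet)$ has the basis $e_k^p$, the group $H^1(E^\bullet)$ has the basis $e_k^{p-1}de_k$, and the other cohomology groups vanish. Thus $H^0(T^\bullet)=V^{(1)}$, and $\iota$ maps $H^1(E^\bullet)$ isomorphically onto it. The long exact sequence gives $H^1(T^\bullet)=H^2(T^\bullet)=0$ and $H^{i+1}(T^\bullet)\simeq H^{i-1}(T^\bullet)$ for $i\geq2$. So $T^\bullet$ is a resolution of $V^{(1)}$.

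Finally, $H^i(\GL_n,Q)=\Ext^i(V\otimes\Lambda^nV,V^{(1)})$ and $V\otimes\Lambda^nV=\Delta(2,1^{n-1})$. By \eqref{ext}, only the term $T^{n-1}=\nabla(2,1^{n-1})$ contributes, and it contributes one copy of $\F_p$.
\end{proof}

\begin{propos}\label{notorsion}
Let $p>n$ be a prime. Then $H^i(G_{\Z_{(p)}},\Omega^n)$ is zero for $i\neq n$ and torsion-free for $i=n$.
\end{propos}

\begin{proof}
For $p>n+1$ this follows from Lemma \ref{compare} and Theorem \ref{sharp}. Let $p=n+1$, and work over $\Z_{(p)}$.

The coordinates of weight $k$ on $U^\sharp$ and on $U$ span the modules $\mathrm{Sym}^{k+1}V\otimes V^*$ and $\Gamma^{k+1}V\otimes V^*$, where $\Gamma$ denotes divided powers. The map between them is induced by $e^\alpha\mapsto\alpha!\,e^{[\alpha]}$. It is an isomorphism for $k<n$. For $k=n$ it is injective with cokernel $V^{(1)}\otimes V^*$, a module over $\F_p$. In $C^\bullet(U,\Omega^n)_0$ the coordinates of weight $n$ occur only in degree $1$. Therefore we have an exact sequence
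$$0\to C^\bullet(U^\sharp,\Omega^n)_0\to C^\bullet(U,\Omega^n)_0\to Q[-1]\to0.$$
The Hochschild complexes of $Q$ over $\Z_{(p)}$ and over $\F_p$ coincide. By Lemmas \ref{weights} and \ref{frob} and Proposition \ref{additive}, we get $H^i(G,\Omega^n)=0$ for $i\neq n$, and an exact sequence
$$0\to\Z_{(p)}[\sigma]_n\xrightarrow{\ \kappa\ }H^n(G,\Omega^n)\to\F_p\to0.$$

Suppose that the middle group has non-zero torsion. Then its torsion maps onto $\F_p$, so the image of $\ev$ consists of the Chern numbers with coefficients in $\Z_{(p)}$. But by Proposition \ref{lattice} and part 4 of Proposition \ref{MU}, this image contains $s_n/p=\sigma_1^n/p+\dots$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
For $R=\Z$ the map $\tau$ and part 1 are given by Proposition \ref{lattice}. For any $R$, define $\tau$ by extension of scalars, using $\Hom(L_n,R)=\Hom(L_n,\Z)\otimes R$.

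A complex of abelian groups is quasi-isomorphic to the direct sum of its shifted cohomology groups. So, by Propositions \ref{lattice} and \ref{notorsion}, the Hochschild complex of $G_{\Z}$ with coefficients in $\Omega^n$ is quasi-isomorphic to
$$\Hom(L_n,\Z)[-n]\oplus\bigoplus_iM_i[-i].$$
Here the first summand is embedded by $\tau$, and each $M_i$ is a torsion group without $p$-torsion for $p>n$.

The cohomology of $G_R$ is obtained by taking the derived tensor product with $R$. Hence $\tau$ is split injective. If $R$ has no $\Z$-torsion, then it is flat, and the complement of the image of $\tau$ is the torsion group $M_n\otimes R$. This proves part 2.

If $n!$ is invertible in $R$, then the groups $M_i$ contribute nothing. This proves part 3 for $j=n$. For $j<n$ it follows from Lemma \ref{compare} and Theorem \ref{sharp}.
\end{proof}

\begin{cons}
For $P\in\Q[\sigma]_n$ the following conditions are equivalent.
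\begin{enumerate}
\item The Chern number $P[X]$ is the integral of a local formula over $\Z$.
\item The number $P[X]$ is an integer for every smooth complex projective variety $X$ of dimension $n$.
\item As a function of $X$, the number $P[X]$ is an integer linear combination of the Euler characteristics $\chi(X,\Lambda^{i_1}T_X\otimes\dots\otimes\Lambda^{i_r}T_X)$.
\end{enumerate}
The local formula can be chosen in $H^n(G^\sharp_{\Z},\Omega^n)$ if and only if $P$ has integer coefficients.
\end{cons}

\begin{proof}
The first two conditions are equivalent by Proposition \ref{lattice}. The equivalence of the last two is the theorem of R.~Stong and A.~Hattori (\cite{Stong}, \cite{Hattori}). The final claim follows from Proposition \ref{additive} and Lemma \ref{numbers}.
\end{proof}

\begin{cons}
Let $k$ be a field of characteristic $p>0$. The Chern classes generate the ring $\bigoplus H^i(G_k,\Omega^j)$ if and only if $p>n+1$. If $p\leq n+1$, then there is a local formula over $k$ whose integral is not a linear combination of Chern numbers.
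\end{cons}

\begin{proof}
For $p>n+1$ use Lemma \ref{compare} and Theorem \ref{sharp}. For $p\leq n+1$ take $X=\PP^{p-1}\times(\PP^1)^{n-p+1}$ over $\Z$. The total Chern class of $\PP^{p-1}$ is $(1+h)^p\equiv1\pmod p$, where $h$ is the hyperplane class. So all the Chern numbers of $X$ vanish in $k$. On the other hand, if $\varphi$ is the Todd genus, then $\int_X\tau(\varphi)=\chi(X_{\C},\OO)=1$. The same equality holds for $X_k$ by base change.
\end{proof}

\begin{remark}\label{open}
We have not proved that the groups $M_i$ vanish. Their vanishing would mean that $\tau$ is an isomorphism over every ring, and that $H^i(G_R,\Omega^n)=0$ for $i\neq n$. The argument of \S\ref{secsharp} does not apply to $G$ directly, because Lemma \ref{rectify} fails for it: in characteristic $p$ a non-vanishing vector field $\xi$ with $\xi^p\neq0$ cannot be brought to the form $\partial_1$.
\end{remark}

\end{document}
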